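\documentclass[english]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar p}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\numberwithin{equation}{section}

\title{Effective surface tension in the Hele-Shaw limit\\ of the degenerate Cahn-Hilliard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sharp-interface limit of the incompressible degenerate Cahn-Hilliard model of tissue growth, for weak solutions and beyond topological changes. When the coefficient $\delta$ of the gradient energy vanishes, the density converges in every dimension, at the rate $\delta^{1/3}$, to the Hele-Shaw flow without surface tension. Surface tension appears at the order $\delta^{2/3}$. At the times when the limiting front is smooth, including those which follow a singularity, the rescaled capillary stress converges to a Young-Laplace stress whose coefficient is an explicit function of the speed $V$ of the front. For the purely repulsive model the tension is $\frac35(\frac23\delta^2V)^{1/3}$. No convergence of the energy is assumed. In dimension two, and up to dimension four for a constant growth rate, the front is smooth at almost every time, and we obtain the complete first order correction to the Hele-Shaw flow on arbitrarily long time intervals. The proof combines a duality estimate which is insensitive to singularities, a relative energy inequality and a Liouville theorem for traveling fronts.
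\end{abstract}
\vskip .5cm

\noindent 2020 \textit{Mathematics Subject Classification.} 35B25; 35K65; 35R35; 35Q92; 76D27
\newline\textit{Keywords and phrases.} Degenerate Cahn-Hilliard equation; Hele-Shaw flow; Surface tension; Sharp-interface limit; Traveling fronts; Tissue growth

\section{Introduction}

Elbar, Perthame and Poulain \cite{EPP} added a Cahn-Hilliard term to the porous medium model of tissue growth in order to reach a Hele-Shaw problem with surface tension. They asked for such a derivation at the level of global weak solutions. Our purpose is to find, at that level, the free boundary problem which their model produces. We take the model in its incompressible form and without relaxation, that is
\begin{align}
&\p_t n-\Div(n\nabla\mu)=nG(\mu),\label{eq:CH1}\\
&\mu=p-\delta\Delta n+a(1-2n),\qquad 0\le n\le1,\quad p\ge0,\quad p(1-n)=0,\label{eq:CH2}
\end{align}
in $Q=\T\times(0,T)$, where $\T$ is a flat torus of dimension $d\ge2$. We call it the DCH model. Here $n$ is the cell density and $p$ the pressure. The case $a=0$ is the purely repulsive one of \cite{EPP}. We also allow for cell-cell adhesion, at the scale where it competes with the motion of the front, and we assume
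\begin{equation}\label{as:param}
\delta=\eps^3,\qquad a=\alpha\eps,\qquad G(\mu)=g-\lambda\mu,\qquad\text{with }\alpha\ge0,\ g>0,\ \lambda\ge0\text{ fixed}.
\end{equation}

We first show that the limit $\delta\to0$ carries no surface tension. The density converges to the indicator function $\chi$ of a growing set $\Omega(t)$, which is the weak solution of
\begin{equation}\label{eq:HS}
-\Delta\bp=G(\bp)\quad\text{in }\Omega(t),\qquad \bp=0\quad\text{and}\quad V=-\p_\nu\bp\quad\text{on }\Gamma(t)=\p\Omega(t).
\end{equation}
We denote by $\nu$ the outer normal, by $V$ the normal velocity and by $\kappa=\Div_\Gamma\nu$ the curvature. Surface tension is found at the next order. We prove that the capillary stress concentrates on the front,
\begin{equation}\label{eq:stressintro}
\delta^{-2/3}\,\big(\delta\nabla n\otimes\nabla n\big)\rightharpoonup\sigma(V)\,\nu\otimes\nu\;d\mathcal H^{d-1}|_{\Gamma(t)}\,dt,
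\end{equation}
and that, to first order in $\delta^{2/3}$, the boundary conditions in \eqref{eq:HS} are replaced by
\begin{equation}\label{eq:law}
\begin{cases}
\mu=\delta^{2/3}\big(\sigma\kappa+D_tm-gm\big),\\[3pt]
V=-\p_\nu\mu+\delta^{2/3}\big(\lambda Vm-\Div_\Gamma(\nabla_\Gamma\sigma-V\nabla_\Gamma m)\big),
\end{cases}
\end{equation}
where $D_t$ is the time derivative along the normal trajectories. The first line is the Young-Laplace law with a relaxation term. The second contains a surface flux of Marangoni type.

The coefficients $\sigma=\sigma(V)$ and $m=m(V)$ come from a one-dimensional front. For $V>0$, let $N_V$ be the $C^1$ function equal to $1$ for $Y\le-l$, equal to $0$ for $Y\ge l$, and given for $|Y|<l$ by
\begin{align*}
N_V(Y)&=\frac12-\frac{3Y}{4l}+\frac{Y^3}{4l^3},& l&=\Big(\frac{3}{2V}\Big)^{1/3},&&\text{if }\alpha=0,\\
N_V(Y)&=\frac12+\frac{V}{k^2}\Big(Y-\frac{\sin kY}{k\cos kl}\Big),&\tan kl-kl&=\frac{k^3}{2V},&&\text{if }k:=\sqrt{2\alpha}>0,
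\end{align*}
with $0<kl<\pi/2$. It is nonincreasing, $N_V-\frac12$ is odd, and $N_V''=VY+\alpha(1-2N_V)$ on $(-l,l)$. We set
\begin{equation}\label{eq:sigma}
\sigma(V)=\int_\R|N_V'|^2,\qquad m(V)=\int_\R Y\,(N_V-\ind_{Y<0}).
\end{equation}
For $\alpha=0$ this gives $\sigma=\frac35(\frac23V)^{1/3}$ and $m=l^2/10$. For $\alpha>0$, the tension tends to the static Modica-Mortola constant $\pi k/8$ as $V\to0$. Multiplying the equation of $N_V$ by $N_V'$ and integrating twice, we also find
\begin{equation}\label{eq:virial}
\int_\R\frac12|N_V'|^2+\alpha N_V(1-N_V)=\sigma-2Vm.
\end{equation}

The initial tissue $\Omega_0\subset\R^d$ is a nonempty bounded open set with smooth boundary, of any topology, and $\chi^0=\ind_{\Omega_0}$. The time $T$ is arbitrary, and the torus is taken large enough for $\overline{\Omega(T+1)}$ to lie inside a period cell. The initial densities $n^0\in H^1(\T)$ satisfy $0\le n^0\le1$ and
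\begin{equation}\label{as:init}
\|n^0-\chi^0\|_{H^{-1}(\T)}\le C\eps,\qquad\int_\T n^0\dist(x,\Omega_0)^2\le C\eps^2 .
\end{equation}
Nothing is required of their energy or of their profile.

The flow \eqref{eq:HS} may develop singularities, since fronts collide and holes close. We call a time \emph{regular} if, near this time, $\Gamma(t)$ is a smoothly evolving hypersurface bounding $\Omega(t)$ on one side, $\bp$ is smooth up to it, and \eqref{eq:HS} holds classically. The regular times form an open set $\Reg\subset(0,T)$, on which $V>0$ by the Hopf lemma. Some statements use the property
\begin{equation}\label{as:H}
\text{almost every time in $(0,T)$ is regular}.\tag{H}
\end{equation}
It concerns only the limit problem. \emph{It holds for all $\Omega_0$ and $T$ when $d=2$, and when $\lambda=0$ and $d\le4$}, see Proposition~\ref{prop:regular}.

The energy density and the entropy of the DCH model are
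\[
F=\frac\delta2|\nabla n|^2+an(1-n),\qquad\Phi[n]=\int_\T n\log n-n+1,
\]
and a formal computation gives
\[
\frac{d}{dt}\int_\T F+\int_\T n|\nabla\mu|^2=\int_\T n\mu G(\mu),\qquad
\frac{d}{dt}\Phi[n]+\int_\T\delta|\Delta n|^2-2a|\nabla n|^2=\int_\T n\log n\;G(\mu).
\]
Our results hold for all weak solutions which satisfy these two relations as inequalities.

\paragraph{Tissue growth models and earlier work}
Problem \eqref{eq:HS} was obtained from the porous medium equation by Perthame, Quir\'os and V\'azquez \cite{PQV}, and was related to the obstacle problem in \cite{MPQ}. Its singularities are described in \cite{Mo,FRS,CKM}. The incompressible limit of the Cahn-Hilliard variant was established in \cite{EPP} with a viscous relaxation, and in \cite{EPPS} for a nonlocal version. Neither work lets the interface become sharp.

The closest result to ours is that of Elbar, Perthame and Skrzeczkowski \cite{EPS}. They study radial stationary states of the repulsive model, with a confining potential in place of growth, and compute a pressure jump of size $\delta^{1/3}$ which is not proportional to the curvature. Their layer is our front $N_V$ for $\alpha=0$, with the confining force in the role of $V$. Here we treat moving fronts of arbitrary shape. Their jump, $\eps Vl$ in our notation, is the value of the bulk pressure at the inner edge of the layer. It does not affect the motion, and the curvature enters one order later.

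For the Cahn-Hilliard equation with constant mobility, convergence to the two-phase Hele-Shaw problem is known as long as the limit is smooth \cite{ABC}, and globally in a varifold sense \cite{Ch}. With the mobility $n$ and a surface tension of order one, the one-phase problem was derived formally in \cite{Gl}. The rigorous results of Kroemer and Laux \cite{KL}, their counterparts for Keller-Segel systems \cite{KMW,Me,JM}, and the construction of weak solutions in \cite{CL} identify the capillary force under the assumption that the energy converges to that of the limiting interface. In the regime \eqref{as:param} we need no such assumption. In fact it would be false, because a moving front does not have the optimal profile.

We stress what is not proved here. We do not treat a surface tension of order one, which requires a stronger adhesion than \eqref{as:param}. The growth law is affine. Without \eqref{as:H} we identify the stress only on $\Reg$. Finally, \eqref{eq:law} is justified as a first order expansion around \eqref{eq:HS}, and we do not solve it as a nonlinear problem.

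\paragraph{Contents of the paper}
In Section~\ref{sec:limit} we prove the convergence to \eqref{eq:HS} with the rate $\delta^{1/3}$. The argument uses Ole\u\i nik's time-integrated test function, and is related to the $H^{-1}$ estimates of \cite{DDP} for the porous medium equation. It needs no regularity of the front. Section~\ref{sec:tension} is devoted to \eqref{eq:stressintro}. The previous estimate is sharp, and this allows us to start a relative energy inequality, of the type used for Korteweg fluids in \cite{GLT}, afresh after each singularity. The layer is then identified by a Liouville theorem. Section~\ref{sec:first} gives the first order correction and the meaning of \eqref{eq:law}. Weak solutions are constructed in Section~\ref{sec:existence}, and Appendix~\ref{app:HS} contains the properties of \eqref{eq:HS} that we use.

\section{From the DCH model to the Hele-Shaw flow ($\delta\to0$)}\label{sec:limit}

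A \emph{weak solution} of \eqref{eq:CH1}--\eqref{eq:CH2} is a triple $(n,p,u)$, where $u$ stands for $-\nabla\mu$, such that
\[
n\in C([0,T];L^2)\cap L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\qquad p\in L^2(Q),\qquad\sqrt n\,u\in L^2(Q),
\]
$n(0)=n^0$, the relations \eqref{eq:CH2} hold almost everywhere, and
\begin{gather}
\p_tn+\Div(nu)=nG(\mu),\qquad nu=-\nabla(n\mu)+\mu\nabla n\qquad\text{in }\mathcal D'(Q),\label{eq:weak}\\
\frac{d}{dt}\int_\T F+\int_\T n|u|^2\le\int_\T n\mu G(\mu)\qquad\text{in }\mathcal D'(0,T),\label{eq:energy}\\
\Phi[n(T)]+\int_Q\delta|\Delta n|^2-2a|\nabla n|^2\le\Phi[n^0]+\int_Qn\log n\;G(\mu).\label{eq:entropy}
\end{gather}
Let $S=\delta\nabla n\otimes\nabla n$ be the capillary stress. Since $p\nabla n=0$ a.e., we have $\mu\nabla n=\nabla F-\Div S$, and thus
\begin{equation}\label{eq:stress}
nu=-\nabla(n\mu-F)-\Div S.
\end{equation}
Consequently, for $\psi$ Lipschitz in time and $W^{2,\infty}$ in space,
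\begin{equation}\label{eq:test}
\frac{d}{dt}\int_\T n\psi=\int_\T n(\p_t\psi+g\psi)+\int_\T n\mu\,(\Delta-\lambda)\psi+\int_\T\big(S:D^2\psi-F\Delta\psi\big).
\end{equation}
The solution $(\chi,\bp)$ of \eqref{eq:HS} is recalled in Appendix~\ref{app:HS}. It satisfies
\begin{equation}\label{eq:HSweak}
\p_t\chi-g\chi=(\Delta-\lambda)\bp,\qquad\bp\ge0,\qquad\bp(1-\chi)=0.
\end{equation}

From now on we fix one weak solution for each small $\eps$, and we omit the index $\eps$. Constants $C$ do not depend on $\eps$ or on the choice of the solution. We set
\[
b=p(1-\chi)+\bp(1-n)=(p-\bp)(n-\chi)\ge0 .
\]

\begin{thm}[Hele-Shaw limit]\label{th:limit}
Assume \eqref{as:param} and \eqref{as:init}. In every dimension $d\ge2$, for $\delta$ small,
\[
\|n-\chi\|_{L^2(0,T;L^1)}+\|n-\chi\|_{L^\infty(0,T;H^{-1})}+\sup_{t\le T}\Big\|\int_0^te^{-gs}(p-\bp)\,ds\Big\|_{L^2}\le C\delta^{1/3},
\]
\[
\int_Q(F+b)\le C\delta^{2/3}.
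\]
\end{thm}

\subsection{A priori estimates}

By \eqref{eq:weak} and \eqref{eq:stress}, the equation for $n$ can be written in the same form as \eqref{eq:HSweak},
\begin{equation}\label{eq:Pi}
\p_tn-gn=(\Delta-\lambda)\Pi,\qquad\Pi=n\mu-F+(\Delta-\lambda)^{-1}(\Div\Div S-\lambda F).
\end{equation}
For $\lambda=0$ we take the inverse with zero mean. We split
\[
\Pi=p-an^2+r,\qquad r=-\delta n\Delta n-\frac\delta2|\nabla n|^2+(\Delta-\lambda)^{-1}(\Div\Div S-\lambda F).
\]

\begin{proposition}[A priori bounds]\label{prop:apriori}
Let $A=\eps^{-1}\|n-\chi\|_{L^2(0,T;L^1)}$. Then
\begin{equation}\label{eq:apriori}
\delta\int_Q\big(|D^2n|^2+|\nabla n|^4\big)+\eps^{-3}\int_Qr^2\le C(1+A),
\end{equation}
and, for every measurable weight $0\le\omega\le2$,
\begin{equation}\label{eq:interp}
\int_Q\omega|\nabla n|^2\le C\|\Delta n\|_{L^2(Q)}\Big(\int_Q\omega|n-\chi|\Big)^{1/2}.
\end{equation}
\end{proposition}

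\begin{proof}
We use a well-known inequality, see \cite{LV}. For $v\ge0$ smooth and $\eta>0$,
\[
\int_\T\frac{|\nabla v|^4}{(v+\eta)^2}=\int_\T\frac{|\nabla v|^2\Delta v+2\nabla v\cdot D^2v\nabla v}{v+\eta}\le3\|\Delta v\|_{L^2}\Big(\int_\T\frac{|\nabla v|^4}{(v+\eta)^2}\Big)^{1/2},
\]
because $\|D^2v\|_{L^2}=\|\Delta v\|_{L^2}$ on the torus. We apply this to mollifications of $n$ and $1-n$, and Fatou's lemma gives
\[
\int_{\{0<n<1\}}\frac{|\nabla n|^4}{\min(n,1-n)^2}\le18\int_\T|\Delta n|^2 .
\]
This bounds $\nabla n$ in $L^4$. It also implies \eqref{eq:interp}, since $\min(n,1-n)\le|n-\chi|\le1$.

Let $H^2=\delta\|\Delta n\|^2_{L^2(Q)}$. In \eqref{eq:entropy} the entropy is bounded, $p\,n\log n=0$, and $a\int_Q|\nabla n|^2\le CHA^{1/2}$ by \eqref{eq:interp}. Hence $H^2\le C(1+H+HA^{1/2})$, that is, $H^2\le C(1+A)$. Finally, the Fourier multipliers in $r$ are bounded, so that
\[
\|r\|_{L^2(Q)}\le C\big(\delta\|\Delta n\|_{L^2(Q)}+\delta\|\nabla n\|^2_{L^4(Q)}+a\|n(1-n)\|_{L^2(Q)}\big)\le C\eps^{3/2}(H+A^{1/2}).\qedhere
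\]
\end{proof}

\subsection{Convergence \texorpdfstring{$\delta\to0$}{}}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
\textit{Step 1: The duality identity.} Let $z(t)=\int_0^te^{-gs}(\Pi-\bp)\,ds$. From \eqref{eq:HSweak} and \eqref{eq:Pi},
\begin{equation}\label{eq:z}
e^{-gt}(n-\chi)(t)=n^0-\chi^0+(\Delta-\lambda)z(t).
\end{equation}
We multiply by $\p_tz\in L^2(Q)$ and integrate. With $\|z\|_\lambda^2=\|\nabla z\|_{L^2}^2+\lambda\|z\|_{L^2}^2$, this gives
\begin{equation}\label{eq:duality}
\int_0^t\!\!\int_\T e^{-2gs}(\Pi-\bp)(n-\chi)+\frac12\|z(t)\|_\lambda^2=\int_\T(n^0-\chi^0)z(t).
\end{equation}
The integrand splits as
\begin{equation}\label{eq:split}
(\Pi-\bp)(n-\chi)=b+(r-an^2)(n-\chi),
\end{equation}
and \eqref{eq:apriori} shows that $\int_Q|r-an^2|\,|n-\chi|\le C\eps^2(1+A)$.

Set $\mathcal B=\int_Qb$ and $Z=\sup_t\|z(t)\|_\lambda$. On the fixed set $\T\setminus\Omega(T)$ we have $\bp=0$ and $p=b$, so the $L^1$ norm of $z(t)$ on this set is at most $\mathcal B+C\eps(1+A)$. By the Poincar\'e inequality,
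\begin{equation}\label{eq:zH1}
\sup_t\|z(t)\|_{H^1}\le C\big(Z+\mathcal B+\eps(1+A)\big).
\end{equation}
We insert this and \eqref{as:init} in \eqref{eq:duality}, and obtain for $\eps$ small
\begin{equation}\label{eq:BZ}
\mathcal B+Z^2\le C\eps^2(1+A).
\end{equation}

\textit{Step 2: Closing the estimate.} Proposition~\ref{prop:nondeg} states that $|\{x\in\Omega(t):\bp(x,t)<s\}|\le Cs$ for all $s>0$ and all $t\le T$, regular or not. Therefore
\[
\int_\T\chi(1-n)\le\inf_{s>0}\Big(Cs+\frac1s\int_\T\bp(1-n)\Big)\le C\Big(\int_\T b\Big)^{1/2}.
\]
Moreover $|\int_\T(n-\chi)|\le C(\eps+Z)$ by \eqref{eq:z}. Since $|n-\chi|=2\chi(1-n)+(n-\chi)$, we find
\[
\eps^2A^2\le C(\mathcal B+\eps^2+Z^2)\le C\eps^2(1+A).
\]
Hence $A\le C$. The other bounds follow from \eqref{eq:apriori}, \eqref{eq:interp}, \eqref{eq:z}, \eqref{eq:zH1} and \eqref{eq:BZ}.
\end{proof}

Now that $A\le C$, Proposition~\ref{prop:apriori} and the Cauchy-Schwarz inequality give, for all weights $0\le\omega\le2$,
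\begin{equation}\label{eq:equi}
\eps^{-2}\int_Q\omega\Big(F+\big(|r|+\delta|\Delta n|+a\big)|n-\chi|\Big)\le C\Big(\eps^{-1}\int_Q\omega|n-\chi|\Big)^{1/2}.
\end{equation}
This inequality will prevent the energy from concentrating at the singular times.

\section{The effective surface tension}\label{sec:tension}

\begin{thm}[Convergence of the capillary stress]\label{th:stress}
Assume \eqref{as:param} and \eqref{as:init}. For all $\Psi\in C(\overline Q;\R^{d\times d})$ and $\psi\in C(\overline Q)$, as $\delta\to0$,
\begin{align*}
\delta^{-2/3}\int_\Reg\int_\T\Psi:S&\to\int_\Reg\int_{\Gamma(t)}\sigma(V)\,\Psi:\nu\otimes\nu,\\
\delta^{-2/3}\int_\Reg\int_\T\psi F&\to\int_\Reg\int_{\Gamma(t)}\big(\sigma(V)-2Vm(V)\big)\psi,
\end{align*}
and the limits are finite measures. Under \eqref{as:H}, and in particular if $d=2$ or if $\lambda=0$ and $d\le4$, we can replace $\Reg$ by $(0,T)$. In this case, every smooth divergence-free field $v$ satisfies
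\begin{equation}\label{eq:YL}
\delta^{-2/3}\int_Qnu\cdot v\to-\int_0^T\!\!\int_{\Gamma(t)}\sigma(V)\,\Div_\Gamma v .
\end{equation}
\end{thm}

For constant $\sigma$, the right-hand side of \eqref{eq:YL} is the weak form of the Young-Laplace law used in \cite{CL,KL}. Together with \eqref{eq:equi}, the theorem also shows that the $L^1$ rate in Theorem~\ref{th:limit} is optimal whenever $\Reg\neq\emptyset$.

In this section $J$ denotes a finite union of compact intervals contained in $\Reg$, and $C_J$, $c_J$ are positive constants which depend on it. For $t$ near $J$, we extend $\bp|_{\Omega(t)}$ to a function $q$ which is smooth in $(x,t)$ and negative outside $\overline{\Omega(t)}$. Then $|q|$ is comparable to $\dist(x,\Gamma(t))$, and
\begin{equation}\label{eq:q}
\nabla q=-V\nu,\qquad\p_tq=V^2\qquad\text{on }\Gamma(t).
\end{equation}
We write $q_-=\max(-q,0)$.

\subsection{A priori estimates at regular times}

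For $L\ge0$, we measure the stress ahead of the front by
\[
\mathcal T_\eps(L)=\eps^{-2}\int_Q\ind_{\{x\notin\Omega(t),\ \dist(x,\Omega(t))\ge L\eps\}}\,\big(n|\mu|+F\big).
\]
Outside $\Omega(t)$ we have
\begin{equation}\label{eq:nmu}
n|\mu|\le b+(\delta|\Delta n|+a)|n-\chi|,
\end{equation}
so $\mathcal T_\eps(0)\le C$ by Theorem~\ref{th:limit} and \eqref{eq:equi}.

\begin{proposition}[Mass ahead of the front]\label{prop:ahead}
For fixed $L\ge0$ and $\eps$ small,
\[
\eps^{-2}\int_J\int_\T n\,(q_--L\eps)_+\le C_J\Big(\eps^{-2}\int_\T n^0\dist(x,\Omega_0)^2+\mathcal T_\eps(c_JL)\Big).
\]
\end{proposition}

\begin{proof}
We may assume $J=[t_1,t_2]$. On $[0,t_2]$ we use in \eqref{eq:test} the function
\[
\psi(x,t)=\big(q_-(x,\max(t,t_1))-L\eps\big)_+^2 .
\]
It is bounded in $W^{2,\infty}$. Since $\Omega(t)$ increases with $t$, the set $\{\psi(t)>0\}$ lies outside $\Omega(t)$, at distance at least $c_JL\eps$, and $\psi(x,0)\le C_J\dist(x,\Omega_0)^2$. This is true also before $t_1$, whatever singularities have occurred. The last two terms of \eqref{eq:test} therefore have an $L^1(0,t_2)$ norm at most $C_J\eps^2\mathcal T_\eps(c_JL)$.

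Before $t_1$ we have $\p_t\psi=0$. On $J$, \eqref{eq:q} gives $\p_tq\ge c_J-C_Jq_-$ on $\{q\le0\}$, hence $\p_t\psi\le-c_J\sqrt\psi+C_J\psi$ for $\eps$ small. Gronwall's lemma then bounds $\int_J\int_\T n\sqrt\psi$ as claimed.
\end{proof}

\begin{proposition}[Relative energy]\label{prop:relative}
We have
\[
\int_J\int_\T|q|\,|n-\chi|+n|u+\nabla q|^2\le C_J\eps^2 .
\]
\end{proposition}

\begin{proof}
Let $J'\subset\Reg$ be of the same type and contain $J$ in its interior. Note that
\[
|q|\,|n-\chi|=q(\chi-n)=\bp(1-n)+q_-n .
\]
By Theorem~\ref{th:limit} and Proposition~\ref{prop:ahead} with $L=0$, the relative energy $\mathcal E=\int_\T F+q(\chi-n)$ satisfies $\int_{J'}\mathcal E\le C_J\eps^2$.

Set $h_1=|\nabla q|^2-\p_tq-qG(q)$ and $h_2=\Delta q+G(q)$. From \eqref{eq:weak}, \eqref{eq:stress} and \eqref{eq:HS} we have
\begin{gather*}
\frac{d}{dt}\int_\T nq=\int_\T n\p_tq+nu\cdot\nabla q+nqG(\mu),\qquad\frac{d}{dt}\int_\T\chi q=-\int_\T\chi h_1,\\
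\int_\T nu\cdot\nabla q=\int_\T(n\mu-F)\Delta q+S:D^2q .
\end{gather*}
We combine these identities with \eqref{eq:energy} and obtain, in the sense of distributions,
\[
\frac{d\mathcal E}{dt}+\int_\T n|u+\nabla q|^2+\lambda n(\mu-q)^2\le\int_\T(n-\chi)h_1+n\mu h_2+S:D^2q-F\Delta q .
\]
The function $h_1$ vanishes on $\Gamma(t)$ by \eqref{eq:q}, so $|h_1|\le C_J|q|$. The function $h_2$ vanishes in $\Omega(t)$. Hence the right-hand side is at most $C_J\mathcal E+C_J\int_\T(1-\chi)n|\mu|$, whose integral over $J'$ is at most $C_J\eps^2$. We conclude by testing with a nonnegative function of time, supported in $J'$ and equal to $1$ on $J$.
\end{proof}

\subsection{A Liouville theorem for traveling fronts}

The layer has width $\eps$, so Proposition~\ref{prop:relative} says that it moves rigidly with velocity $V\nu$. The next result classifies such motions. It assumes neither symmetry, nor connectedness of $\{N>0\}$, nor any behavior at infinity.

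\begin{thm}[Rigidity of fronts]\label{th:liouville}
Let $V>0$, $|\nu|=1$ and $Y=X\cdot\nu$. Let $N\in H^2_{\rm loc}(\R^d)$ and $P\in L^2_{\rm loc}(\R^d)$ satisfy $0\le N\le1$, $P\ge0$, $P(1-N)=0$ and
\[
\nabla(NM)-M\nabla N=-VN\nu,\qquad\text{where }M=P-\Delta N+\alpha(1-2N).
\]
Then either $N\equiv0$, or $N=N_V(Y-c)$ for some $c\in\R$.
\end{thm}

\begin{proof}
\textit{Step 1: Splitting $N$.} The function $\xi=M+VY$ satisfies $\nabla(N\xi)=\xi\nabla N$. We claim that, for every bounded Borel function $f$,
\begin{equation}\label{eq:pieces}
\nabla\big(Nf(\xi)\big)=f(\xi)\nabla N,\qquad\Div\big(f(\xi)\nabla N\big)=f(\xi)\Delta N .
\end{equation}
By the monotone class theorem it is enough to consider $f\in C^1$ with $f$ and $f'$ bounded. For $\eta>0$, the function $\xi_\eta=N\xi/\max(N,\eta)$ belongs to $W^{1,1}_{\rm loc}$. On $\{N>\eta\}$ it equals $\xi$ and its gradient vanishes a.e. Let $j_\eta$ be smooth, equal to $0$ on $[0,\eta]$ and to $1$ beyond $2\eta$, with $0\le j_\eta'\le2/\eta$. Then
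\[
\nabla\big(j_\eta(N)f(\xi)\big)=f(\xi)j_\eta'(N)\nabla N .
\]
We apply the product rule to $j_\eta(N)f(\xi)N$ and to $j_\eta(N)f(\xi)\nabla N$, and let $\eta\to0$. The only delicate term is $j_\eta'(N)|\nabla N|^2\ge0$. It tends to zero in $L^1_{\rm loc}$, because $\nabla N$ and $\Delta N$ vanish a.e. on $\{N=0\}$, so that for every test function $\zeta$
\[
\int j_\eta'(N)|\nabla N|^2\zeta=-\int j_\eta(N)\Div(\zeta\nabla N)\to-\int\Div(\zeta\nabla N)=0 .
\]
This proves \eqref{eq:pieces}.

For a bounded interval $I$, set $N_I=N\ind_{\{\xi\in I\}}$. By \eqref{eq:pieces},
\begin{equation}\label{eq:NI}
-\Delta N_I=\ind_{\{0<N_I<1\}}\big(\xi-VY+\alpha(2N_I-1)\big),
\end{equation}
and in particular $N_I\in C^1\cap H^2_{\rm loc}$. On $\{N_I=1\}$ we have $\xi-VY+\alpha=P\ge0$ a.e. Hence, for $Y$ large, $N_I<1$ a.e. and $\Delta N_I\ge4d$ on $\{N_I>0\}$. If $N_I(X_0)>0$ with $X_0\cdot\nu$ large, the maximum principle for $N_I-2|X-X_0|^2$ in $\{N_I>0\}\cap B_1(X_0)$ gives $\sup N_I\ge2$, which is impossible. Thus $N_I=0$ for $Y$ large.

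In the half-space $\{VY<\inf I-\alpha\}$ the function $N_I$ is superharmonic. It is therefore either positive or identically zero there.

\textit{Step 2: There are no detached pieces.} Suppose that the second case occurs. Then $N_I$ is supported in a slab, and $M$, $\Delta N_I$ and $\nabla N_I$ are bounded on $\{N_I>0\}$. Using \eqref{eq:pieces} with $f(s)=s\ind_I(s)$, we get the balance of forces
\begin{align*}
VN_I&=-\p_Y(N_IM)+M\p_YN_I\\
&=\p_Y\Big(\frac12|\nabla N_I|^2+\alpha N_I(1-N_I)-N_IM\Big)-\Div(\p_YN_I\nabla N_I).
\end{align*}
We test it with $\zeta=\exp(-\eta\sqrt{1+|X|^2})$, $0<\eta<1$. Testing \eqref{eq:NI} with $N_I\zeta$ shows that $\int|\nabla N_I|^2\zeta\le C\int N_I\zeta$. Hence $V\int N_I\zeta\le C\eta\int N_I\zeta$, and $N_I\equiv0$ by taking $\eta$ small.

So each $N_I$ either vanishes identically or is positive in a half-space $\{Y<Y_I\}$. The latter cannot happen for two disjoint intervals. If $N\not\equiv0$, it follows that $\xi$ is a.e. equal to a constant on $\{N>0\}$. After a translation in $Y$, this constant is $0$, and $N=N_I$ for any $I$ containing $0$.

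\textit{Step 3: Uniqueness.} We now know that $N>0$ on $\{VY<-\alpha\}$ and $N=0$ for $Y$ large. The argument of Step 1, applied to $1-N$, shows that $N=1$ for $-Y$ large. In particular $N$ is Lipschitz. With $f(Y,N)=-VY+\alpha(2N-1)$, we have
\begin{equation}\label{eq:double}
-\Delta N\le f(Y,N)\ \text{ a.e. on }\{N>0\},\qquad-\Delta N\ge f(Y,N)\ \text{ a.e. on }\{N<1\}.
\end{equation}
Indeed, equality holds where $0<N<1$, while $f=P\ge0$ on $\{N=1\}$, and $f=-VY-\alpha\le0$ on $\{N=0\}$. The profile $N_V$ has all these properties as well.

We compare two such functions $N_1$, $N_2$ by the sliding method \cite{BN}. Let $v_s=N_1(\cdot+s\nu)-N_2$, which is nonpositive for $s$ large. Let $s_*\ge0$ be the smallest number such that $v_s\le0$ for all $s\ge s_*$, and suppose $s_*>0$. For $s$ slightly below $s_*$ we have $v_s\le C(s_*-s)$. On $\{v_s>0\}$, \eqref{eq:double} then gives
\[
-\Delta v_s\le-Vs+2\alpha v_s<0 .
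\]
Thus $(v_s)_+$ is subharmonic, bounded and supported in a slab. The mean value inequality on large balls shows that it vanishes, against the definition of $s_*$. Hence $N_1\le N_2$, and $N=N_V$ by symmetry.
\end{proof}

\subsection{Convergence of the stress}

Let $\Sigma_J=\{(x,t):t\in J,\ x\in\Gamma(t)\}$, with the measure $d\mathcal H^{d-1}dt$. By \eqref{eq:apriori} and Proposition~\ref{prop:relative}, the function
\[
D=\delta|D^2n|^2+\delta|\nabla n|^4+\eps^{-3}r^2+\eps^{-2}|q|\,|n-\chi|+\eps^{-2}n|u+\nabla q|^2
\]
has an integral over $\T\times J$ at most $C_J$. Fix $K\ge1$ and a small $\rho_0>0$. Let $\mathcal G$ be the set of points $(x,t)\in\Sigma_J$ such that \eqref{eq:CH2} and the second equation of \eqref{eq:weak} hold at time $t$, and
\[
\int_{B_\rho(x)}D(y,t)\,dy\le K\rho^{d-1}\qquad\text{for all }\rho\le\rho_0 .
\]
The Vitali covering lemma, applied at each time, shows that $\Sigma_J\setminus\mathcal G$ has measure at most $C_J/K$.

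For $(x,t)\in\mathcal G$ we set $Y=X\cdot\nu(x,t)$ and
\[
N(X)=n(x+\eps X,t),\qquad(P,M,\widehat\Pi,\widehat r,\widehat q\,)(X)=\eps^{-1}(p,\mu,\Pi,r,q)(x+\eps X,t).
\]
Then $M=P-\Delta N+\alpha(1-2N)$. With $\chi$, $u$ and $\nabla q$ evaluated at $(x+\eps X,t)$, we have for $\rho\le\rho_0/\eps$
\begin{equation}\label{eq:growth}
\int_{B_\rho}|D^2N|^2+|\nabla N|^4+\widehat r^{\,2}+|\widehat q\,|\,|N-\chi|+\eps^{-1}N|u+\nabla q|^2\le K\rho^{d-1}.
\end{equation}

\begin{proposition}[Shape of the layer]\label{prop:layer}
Fix $J$ and $K$. Every sequence $\eps\to0$, with points $(x_\eps,t_\eps)\in\mathcal G$ converging to $(x,t)\in\Sigma_J$, has a subsequence along which, with $V=V(x,t)$,
\[
N\to N_V(Y-c)\ \text{ in }H^1_{\rm loc}(\R^d),\qquad\widehat\Pi\rightharpoonup V\int_Y^\infty N_V(y-c)\,dy\ \text{ in }L^2_{\rm loc}(\R^d),
\]
for some $c\in\R$ with $|c|\le C_J\sqrt K$.
\end{proposition}

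\begin{proof}
By \eqref{eq:q}, $\widehat q\to-VY$ and $\nabla q\to-V\nu$ locally uniformly, and $\chi\to\ind_{Y<0}$ in $L^2_{\rm loc}$. The bound \eqref{eq:growth} gives a subsequence such that $N$ converges weakly in $H^2_{\rm loc}$ and strongly in $H^1_{\rm loc}$, and $N(u-V\nu)\to0$ in $L^2_{\rm loc}$. Equation \eqref{eq:stress} becomes
\begin{equation}\label{eq:stressN}
\nabla\Big(P-\alpha N^2-N\Delta N-\frac12|\nabla N|^2\Big)=-Nu-\Div(\nabla N\otimes\nabla N).
\end{equation}
The right-hand side is bounded in $H^{-1}(B_\rho)$. By Ne\v cas' inequality, $P$ minus its mean is bounded in $L^2(B_\rho)$. For $\rho$ large, \eqref{eq:growth} shows that $N<1$, and hence $P=0$, on a subset of $B_\rho$ whose measure is bounded below. So $P$ is bounded in $L^2_{\rm loc}$.

We can now pass to the limit in the second equation of \eqref{eq:weak}. The limit $(N,P)$ satisfies the assumptions of Theorem~\ref{th:liouville}, together with
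\[
\int_{B_\rho}VY(N-\ind_{Y<0})\le K\rho^{d-1}\qquad\text{for all }\rho .
\]
This excludes $N\equiv0$, so $N=N_V(Y-c)$. The bound on $c$ follows by letting $\rho\to\infty$, since
\begin{equation}\label{eq:moments}
\int_\R\big(N_V(Y-c)-\ind_{Y<0}\big)=c,\qquad\int_\R Y\big(N_V(Y-c)-\ind_{Y<0}\big)=m+\frac{c^2}2 .
\end{equation}

It remains to identify the nonlocal part of $\widehat\Pi$, which is $E=\widehat r+N\Delta N+\frac12|\nabla N|^2$. It satisfies
\[
(\Delta-\lambda\eps^2)E=\Div\Div(\nabla N\otimes\nabla N)-\lambda\eps^2\Big(\frac12|\nabla N|^2+\alpha N(1-N)\Big),\qquad\int_{B_\rho}E^2\le CK\rho^{d-1}.
\]
In the limit, $E-|\p_YN|^2$ is harmonic and its mean square on $B_\rho$ tends to zero as $\rho\to\infty$. Hence $E=|\p_YN|^2$. By \eqref{eq:stressN}, the limit of $\widehat\Pi$ then has gradient $-VN\nu$, and it vanishes for $Y$ large.
\end{proof}

To integrate this information, we choose $R=C_J\sqrt K$ with $C_J$ so large that all the profiles of Proposition~\ref{prop:layer} equal $\ind_{Y<0}$ for $|Y|\ge R$. Let
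\[
\Theta_{x,t}(X)=\Theta_1(|X-Y\nu|)\,\Theta_2(Y).
\]
Here $\Theta_1\ge0$ is continuous, supported in $[0,1]$, with $\int_{\R^{d-1}}\Theta_1(|X'|)\,dX'=1$. The function $0\le\Theta_2\le1$ is continuous and even, equals $1$ on $[-R,R]$, and vanishes outside $[-2R,2R]$. We define the weight
\[
\omega(y,t)=\eps^{1-d}\int_{\{x:\,(x,t)\in\mathcal G\}}\Theta_{x,t}\Big(\frac{y-x}\eps\Big)\,d\mathcal H^{d-1}(x),
\]
which is zero for $t\notin J$ and for $\dist(y,\Gamma(t))>(2R+1)\eps$. For every integrable $f$,
\begin{equation}\label{eq:fubini}
\eps^{-2}\int_Q\omega f=\int_{\mathcal G}\int_{\R^d}\eps^{-1}f(x+\eps X,t)\,\Theta_{x,t}(X)\,dX .
\end{equation}
If $\mathcal G$ is replaced by $\Sigma_J$, the weight becomes $\Theta_2(\dist(y,\Gamma(t))/\eps)+o(1)$, uniformly on $\T\times J$, because $\Gamma(t)$ is smooth. In particular $0\le\omega\le1+o(1)$.

Let us estimate what the weight misses. The part of the full weight carried by $\Sigma_J\setminus\mathcal G$ has an integral at most $C_J\eps R/K$. By Proposition~\ref{prop:relative}, the integral of $|n-\chi|$ over $\{t\in J,\ \dist(y,\Gamma(t))>R\eps\}$ is at most $C_J\eps/R$. For the times outside $J$ we use the $L^2(0,T;L^1)$ bound of Theorem~\ref{th:limit}. Altogether,
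\begin{equation}\label{eq:miss}
\limsup_{\eps\to0}\ \eps^{-1}\int_\Reg\int_\T|1-\omega|\,|n-\chi|\le\vartheta:=C|\Reg\setminus J|^{1/2}+C_JK^{-1/2}.
\end{equation}
Increasing $C_J$, we may assume that $\Sigma_J\setminus\mathcal G$ has measure at most $\vartheta$. We can make $\vartheta$ arbitrarily small by choosing first $J$ and then $K$.

\begin{proof}[Proof of Theorem~\ref{th:stress}]
We apply \eqref{eq:fubini} to $f=\Psi:S$, noting that $\eps^{-1}S(x+\eps X,t)=\nabla N\otimes\nabla N$. By Proposition~\ref{prop:layer} and an argument by contradiction, the inner integral equals $\sigma(V)\Psi:\nu\otimes\nu+o(1)$ uniformly on $\mathcal G$. The shift $c$ plays no role here. By \eqref{eq:equi} and \eqref{eq:miss}, the term with the weight $1-\omega$ is at most $C\|\Psi\|_\infty\vartheta^{1/2}$ in the limit. Letting $K\to\infty$, we obtain
\[
\limsup_{\eps\to0}\Big|\eps^{-2}\int_\Reg\int_\T\Psi:S-\int_J\int_{\Gamma(t)}\sigma\,\Psi:\nu\otimes\nu\Big|\le C\|\Psi\|_\infty|\Reg\setminus J|^{1/4}.
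\]
The choice $\Psi={\rm Id}$ shows that $\sigma(V)$ is integrable over all the regular times. We conclude by letting $J$ exhaust $\Reg$. The proof for $F$ is the same, with \eqref{eq:virial}. Finally, if $\Div v=0$, then $\int_Qnu\cdot v=\int_QS:\nabla v$ by \eqref{eq:stress}, and $\nabla v:\nu\otimes\nu=-\Div_\Gamma v$. This gives \eqref{eq:YL}.
\end{proof}

\section{The first order correction}\label{sec:first}

To expand $n$ itself, we need initial data which have an expansion,
\begin{equation}\label{as:init2}
\|n^0-\chi^0\|_{H^{-1}}=o(\eps),\qquad\int_\T n^0\dist(x,\Omega_0)^2=o(\eps^2),\qquad\eps^{-2}(n^0-\chi^0)\to n_1^0\ \text{ in }\mathcal D'(\T).
\end{equation}
Then $n_1^0$ is supported in $\overline{\Omega_0}$. For instance, \eqref{as:init2} holds when $n^0$ is the convolution of $\chi^0$ with a radial mollifier of width $\eps$, and it holds with $n_1^0=0$ when the width is $o(\eps)$.

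For $t\in\Reg$ and $\psi\in C^\infty(\T)$, let $\varphi$ solve
\begin{equation}\label{eq:phi}
\Delta\varphi=\lambda\varphi\ \text{ in }\Omega(t),\qquad\varphi=\psi\ \text{ on }\Gamma(t).
\end{equation}
Under \eqref{as:H} we define a distribution $n_1(t)$ by
\begin{multline}\label{eq:n1}
\langle n_1(t),\psi\rangle=\int_{\Gamma(t)}m\,\p_\nu(\psi-\varphi)+e^{gt}\langle n_1^0,\varphi\rangle\\
+\int_0^te^{g(t-s)}\int_{\Gamma(s)}\big(\sigma\,D^2\varphi:\nu\otimes\nu-\lambda(\sigma-2Vm)\varphi\big)\,ds .
\end{multline}
The last integral runs through the singular times, and it converges by Theorem~\ref{th:stress}.

\begin{thm}[First order expansion]\label{th:first}
Assume \eqref{as:param}, \eqref{as:init2} and \eqref{as:H}. Then, as $\delta\to0$,
\[
\delta^{-2/3}(n-\chi)\to n_1\qquad\text{in }\mathcal D'(\T\times\Reg).
\]
\end{thm}

\begin{proof}
Let $\psi$ be a test function supported in $\T\times J_0$, where $J_0\subset\Reg$ is a compact interval. We use the objects of Section~\ref{sec:tension} with $J\supset J_0$. By \eqref{as:H}, the estimate \eqref{eq:miss} now holds on all of $Q$. For $(x,t)\in\mathcal G$ we set
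\[
c_\eps(x,t)=\int_{\R^d}(N-\ind_{Y<0})\Theta_{x,t}\,dX .
\]
By \eqref{eq:moments}, it converges to the shift $c$ along the subsequences of Proposition~\ref{prop:layer}.

\textit{Step 1: The layer is centered on $\Gamma(t)$.} We return to the identity \eqref{eq:duality}. Since $\|z(T)\|_{H^1}\le C\eps$, assumption \eqref{as:init2} gives
\[
\eps^{-2}\int_Qe^{-2gt}(\Pi-\bp)(n-\chi)\le o(1).
\]
We split the integral with $1=\omega+(1-\omega)$. For the first part we use \eqref{eq:fubini} and Proposition~\ref{prop:layer}. Let $U(Y)=\int_Y^\infty(N_V(y-c)-\ind_{y<0})\,dy$. The rescaled function $\eps^{-1}(\Pi-\bp)$ converges weakly to $VU$, and $n-\chi$ converges strongly to $-U'$. The inner integral therefore tends to
\[
-V\int_\R UU'=\frac V2U(-\infty)^2=\frac V2c^2 .
\]
For the second part we use \eqref{eq:split}, \eqref{eq:equi} and \eqref{eq:miss}. We also use $b\ge0$, $\int_Qb\le C\eps^2$ and $1-\omega\ge-o(1)$. The result is
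\begin{equation}\label{eq:center}
\limsup_{\eps\to0}\Big(\int_{\mathcal G}Vc_\eps^2+\eps^{-2}\int_Q|1-\omega|\,b\Big)\le C\vartheta^{1/2},
\end{equation}
with $C$ independent of $J$ and $K$.

\textit{Step 2: Nothing remains far ahead of the front.} For $L>2R+1$, the weight $\omega$ vanishes on the set which defines $\mathcal T_\eps(L)$. By \eqref{eq:nmu}, \eqref{eq:equi}, \eqref{eq:miss} and \eqref{eq:center}, we get $\limsup_\eps\mathcal T_\eps(L)\le C\vartheta^{1/2}$. Since $\vartheta$ is arbitrarily small, this and Proposition~\ref{prop:ahead} yield
\begin{equation}\label{eq:tail}
\lim_{L\to\infty}\limsup_{\eps\to0}\Big(\mathcal T_\eps(L)+\eps^{-2}\int_{J_0}\int_\T n(q_--L\eps)_+\Big)=0 .
\end{equation}

\textit{Step 3: The local term.} Let $\varphi(\cdot,t)$ solve \eqref{eq:phi} with the datum $\psi(\cdot,t)$, and extend it to $\T\times J_0$ as a smooth function. The difference $\psi-\varphi$ vanishes on $\Gamma(t)$. By \eqref{eq:fubini}, Proposition~\ref{prop:layer} and \eqref{eq:moments},
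\[
\eps^{-2}\int_{J_0}\int_\T\omega\,(n-\chi)(\psi-\varphi)=\int_{\mathcal G\cap\{t\in J_0\}}\Big(m+\frac{c_\eps^2}2\Big)\p_\nu(\psi-\varphi)+o(1).
\]
The contribution of $c_\eps^2$ is controlled by \eqref{eq:center}, as $V$ is bounded below on $\Sigma_{J_0}$. For the remainder, with the weight $1-\omega$, we have
\[
|n-\chi|\,|\psi-\varphi|\le C_{J_0}|q|\,|n-\chi|\le C_{J_0}\big(b+L\eps|n-\chi|+n(q_--L\eps)_+\big).
\]
We first choose $L$ large in \eqref{eq:tail}, and then $J$ and $K$ so that $\vartheta^{1/2}+L\vartheta$ is small. With \eqref{eq:miss} and \eqref{eq:center}, this proves
\[
\eps^{-2}\int_{J_0}\int_\T(n-\chi)(\psi-\varphi)\to\int_{J_0}\int_{\Gamma(t)}m\,\p_\nu(\psi-\varphi).
\]

\textit{Step 4: The history term.} Fix $t\in J_0$, and use the time-independent test function $\varphi=\varphi(\cdot,t)$ in \eqref{eq:test} and \eqref{eq:HSweak} on $(0,t)$. For $s\le t$, the function $(\Delta-\lambda)\varphi$ vanishes on $\Omega(t)\supset\Omega(s)$. Hence
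\[
e^{-gt}\int_\T(n-\chi)(t)\varphi=\int_\T(n^0-\chi^0)\varphi+\int_0^te^{-gs}\int_\T\big(n\mu(\Delta-\lambda)\varphi+S:D^2\varphi-F\Delta\varphi\big).
\]
Since $|(\Delta-\lambda)\varphi|\le C_{J_0}\dist(x,\Omega(s))$, the term containing $n\mu$ is at most
\[
C_{J_0}\,\eps^2\big(L\eps\,\mathcal T_\eps(0)+\mathcal T_\eps(L)\big),
\]
which is $o(\eps^2)$ by \eqref{eq:tail}. After division by $\eps^2$, the other terms are bounded uniformly in $t\in J_0$. They converge by \eqref{as:init2} and Theorem~\ref{th:stress}, whose limit measures do not charge single times. We obtain the last two terms of \eqref{eq:n1}, and we integrate in $t$ by dominated convergence.
\end{proof}

\begin{remark}[The Young-Laplace law]
We explain how \eqref{eq:n1} expresses \eqref{eq:law}. The formula can be written
\[
\langle n_1,\psi\rangle=\int_{\Gamma(t)}m\,\p_\nu\psi+\langle h,\psi\rangle,
\]
where $\langle h,\psi\rangle$ depends only on the values of $\psi$ on $\Gamma(t)$. The first term describes the thickness of the layer, and $\delta^{2/3}h$ is the normal displacement of the front. Let $\varphi$ be a fixed solution of $\Delta\varphi=\lambda\varphi$ near $\overline{\Omega(t)}$, with $t\in\Reg$. We differentiate \eqref{eq:n1} in time, using $D_t\nu=-\nabla_\Gamma V$ and $D^2\varphi:\nu\otimes\nu=\lambda\varphi-\kappa\p_\nu\varphi-\Delta_\Gamma\varphi$. This gives
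\begin{multline*}
\Big(\frac{d}{dt}-g\Big)\langle h,\varphi\rangle=-\int_{\Gamma(t)}\big(\sigma\kappa+D_tm-gm\big)\p_\nu\varphi\\
+\int_{\Gamma(t)}\big(\lambda Vm-\Div_\Gamma(\nabla_\Gamma\sigma-V\nabla_\Gamma m)\big)\varphi .
\end{multline*}
On the other hand, let a smooth domain $\widetilde\Omega(t)$ move by $-\Delta\mu=G(\mu)$, with $\mu=\beta_1$ and $V=-\p_\nu\mu+\beta_2$ on its boundary. By Green's formula, its Richardson moments \cite{Ri} obey
\[
\Big(\frac{d}{dt}-g\Big)\int_{\widetilde\Omega(t)}\varphi=-\int_{\p\widetilde\Omega(t)}\beta_1\p_\nu\varphi+\int_{\p\widetilde\Omega(t)}\beta_2\varphi .
\]
Thus $h$ satisfies exactly the linearization of the moment equations of \eqref{eq:law} around the flow \eqref{eq:HS}.
\end{remark}

\section{Existence of weak solutions}\label{sec:existence}

The previous theorems apply to any weak solution. We now check that such solutions exist, by the method of Elliott and Garcke \cite{EG} combined with a stiff pressure law. Here $\delta$ and $a$ are fixed.

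\begin{thm}[Existence]\label{th:existence}
Let $n^0\in H^1(\T)$ with $0\le n^0\le1$. If $\lambda=0$, assume also $e^{gT}\int_\T n^0<|\T|$. Then \eqref{eq:CH1}--\eqref{eq:CH2} has a weak solution in the sense of \eqref{eq:weak}--\eqref{eq:entropy}.
\end{thm}

For $\lambda=0$ we have $|\Omega(T)|=e^{gT}|\Omega_0|$, so the extra condition follows from \eqref{as:init} when $\eps$ is small.

\begin{proof}
\textit{Step 1: Regularized problem.} For $0<\eta<1$, let $B=B_\eta(n)=\min(\max(n,\eta),1)$, and consider
\[
\p_tn=\Div(B\nabla\mu)+BG(\mu),\qquad\mu=p-\delta\Delta n+a(1-2n),\qquad p=\frac{(n-1)_+}\eta .
\]
The mobility is bounded above and below, the source is affine in $\mu$, and the potential has a bounded second derivative. The Galerkin scheme of \cite{EG} therefore gives a solution with $n\in L^2(0,T;H^3)\cap H^1(0,T;H^{-1})$ and $\mu\in L^2(0,T;H^1)$. Define $\phi$ by $\phi''=1/B_\eta$ and $\phi(1)=\phi'(1)=0$. Testing with $\mu$ and with $\phi'(n)$, we get
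\begin{gather}
\frac{d}{dt}\int_\T\Big(F+\frac\eta2p^2\Big)+\int_\T B|\nabla\mu|^2=\int_\T B\mu G(\mu),\label{eq:en-eta}\\
\frac{d}{dt}\int_\T\phi(n)+\int_\T\delta|\Delta n|^2-2a|\nabla n|^2+\eta|\nabla p|^2=\int_\T B\phi'(n)G(\mu).\label{eq:ent-eta}
\end{gather}

\textit{Step 2: Uniform bounds.} We have
\[
\phi(n)\ge\frac{(n-1)^2}2,\qquad\phi(n)\ge\frac{n_-^2}{2\eta},\qquad|B\phi'(n)|\le C(1+|n|),\qquad\phi'(n)p\ge0 .
\]
So \eqref{eq:ent-eta} and Gronwall's lemma bound $n$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^2)$ and $\sqrt\eta\,\nabla p$ in $L^2(Q)$. They also show that $n_-\to0$ in $L^\infty(0,T;L^2)$.

If $\lambda>0$, \eqref{eq:en-eta} directly bounds $n$ in $L^\infty(0,T;H^1)$, and $\sqrt B\nabla\mu$, $\sqrt B\mu$ and $p$ in $L^2(Q)$. If $\lambda=0$, then $|\{n>1\}|\le\int_\T n_+\le e^{gT}\int_\T n^0+o(1)$, so $p$ vanishes on a set whose measure is bounded below. In the identity
\begin{equation}\label{eq:Bmu}
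\nabla(B\mu)=B\nabla\mu+\big(a(1-2n)-\delta\Delta n\big)\nabla B
\end{equation}
the pressure is absent from the last term. The Poincar\'e-Sobolev inequality thus gives
\[
\|B\mu\|_{L^{d/(d-1)}}\le C\big(\|\sqrt B\nabla\mu\|_{L^2}+(1+\|\Delta n\|_{L^2})(1+\|\nabla n\|_{L^2})\big).
\]
With Gronwall's lemma, \eqref{eq:en-eta} again bounds $n$ in $L^\infty(0,T;H^1)$ and $\sqrt B\nabla\mu$ in $L^2(Q)$. In both cases $p$ is bounded in $L^2(0,T;L^{d/(d-1)})$.

\textit{Step 3: Limit $\eta\to0$.} By the Aubin-Lions lemma, a subsequence of the densities converges in $C([0,T];L^2)\cap L^2(0,T;H^1)$. The limit satisfies $0\le n\le1$, since $(n-1)_+=\eta p\to0$. The mobilities $B$ converge to $n$ a.e. and in $L^2(0,T;H^1)$, because $|\nabla B|\le|\nabla n|$. The pressures converge weakly, and $p(1-B)=0$ becomes $p(1-n)=0$. We define $\sqrt n\,u$ on $\{n>0\}$ as the weak limit of $-\sqrt B\nabla\mu$. The equation and \eqref{eq:Bmu} then pass to the limit and give \eqref{eq:weak}. Since $S\in L^2(Q)$, \eqref{eq:stress} shows that $p\in L^2(Q)$.

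Finally, $\sqrt\eta\,p$ is bounded in $L^2(0,T;H^1)$ and tends to zero in $L^2(0,T;L^1)$. It therefore tends to zero in $L^2(Q)$, and \eqref{eq:energy} follows from \eqref{eq:en-eta} by lower semicontinuity. Likewise \eqref{eq:entropy} follows from \eqref{eq:ent-eta}, after dropping the term $-\lambda B\phi'(n)p\le0$, because $B\phi'(n)\to n\log n$ in $L^2(Q)$.
\end{proof}

\begin{appendices}
\section{Properties of the Hele-Shaw flow}\label{app:HS}

We recall the weak theory of \eqref{eq:HS}, see \cite{EJ,PQV,MPQ}. Let $w(t)\ge0$ be the compactly supported solution of the obstacle problem
\begin{equation}\label{eq:obstacle}
\Delta w-\lambda w=e^{-gt}\ind_{\{w>0\}}-\ind_{\Omega_0}\qquad\text{in }\R^d .
\end{equation}
It is continuous in $(x,t)$, and nondecreasing with respect to $t$ and to $\Omega_0$. For $t>0$ we set $\Omega(t)=\{w(t)>0\}$, and $\Omega(0)=\Omega_0$. The pressure $\bp(t)\in H^1_0(\Omega(t))$ solves $-\Delta\bp=G(\bp)$ in $\Omega(t)$. It is nondecreasing in time, and $w(t)=\int_0^te^{-gs}\bp\,ds$, so that \eqref{eq:HSweak} holds. In particular $\frac{d}{dt}|\Omega(t)|\le g|\Omega(t)|$. We write $\tau(x)=\inf\{t:x\in\Omega(t)\}$.

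The next result is proved by comparing the flow with its translates. The same idea is used in \cite{CKM} to show that $\tau$ is Lipschitz for general positive sources.

\begin{proposition}[Nondegeneracy]\label{prop:nondeg}
There are $c,C>0$ such that $\Omega(t)+B_{cs}\subset\Omega(t+s)$ whenever $t+s\le T+1$, and
\[
|\{x\in\Omega(t):\bp(x,t)<s\}|\le Cs\qquad\text{for all }t\le T,\ s>0 .
\]
\end{proposition}

\begin{proof}
The set $\Omega_0$ is a union of balls of a fixed radius $\rho$. By comparison with the radial solutions, $\Omega_0+B_{cs}\subset\Omega(s)$. The function $e^{gs}(w(t+s)-w(s))$ solves \eqref{eq:obstacle} with $\Omega(s)$ in place of $\Omega_0$. Comparing it with the translates of $w(t)$, we get
\begin{equation}\label{eq:translate}
e^{gs}w(x,t+s)\ge\sup_{B_{cs}(x)}w(t),
\end{equation}
which proves the first statement.

We claim that $\bp(x,\tau(x)+s)\ge c's$ for some $c'>0$. If $\dist(x,\Omega_0)<cs/2$, then $x$ lies in a ball of radius $\rho+cs$ contained in $\Omega(s)$, at distance at least $cs/2$ from its boundary. The claim follows by comparison with the radial pressure of this ball. Otherwise, for $t>\tau(x)$, we have $\Delta w(t)\ge e^{-gt}$ in $\Omega(t)\cap B_{cs/2}(x)$. The maximum principle shows that the right-hand side of \eqref{eq:translate} is at least $e^{-gt}(cs)^2/(8d)$. We let $t\downarrow\tau(x)$ and use $w(x,\tau(x)+s)\le s\,\bp(x,\tau(x)+s)$ to obtain the claim.

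For $s\le t$, the set $\{x\in\Omega(t):\bp(x,t)<c's\}$ is therefore contained in $\Omega(t)\setminus\Omega(t-s)$. For $s>t$, it is contained in $(\Omega(t)\setminus\Omega_0)\cup\{x\in\Omega_0:\bp(x,0)<c's\}$. These sets have measure at most $Cs$, by the bound on $\frac{d}{dt}|\Omega(t)|$ and the Hopf lemma in $\Omega_0$.
\end{proof}

For $t>0$ and near $\Gamma(t)$, Equation \eqref{eq:obstacle} is the classical obstacle problem with the positive Lipschitz right-hand side $e^{-gt}+\lambda w$. We use the following facts.
\begin{enumerate}
\item[(i)] Each point $x\in\Gamma(t)$ is regular or singular. At a singular point, $w(y,t)=\mathcal Q(y-x)+o(|y-x|^2)$ for a nonzero quadratic form $\mathcal Q\ge0$, see \cite{Ca98,Mo,FGS}.
\item[(ii)] If $\Gamma(t_0)$ has no singular point, then $t_0$ is a regular time. Indeed, the boundaries $\Gamma(t)$ are then smooth uniformly for $t$ near $t_0$, by \cite{Ca77,Bl,KN}. Differentiating $\nabla w=0$ on $\Gamma(t)$ gives $V=|\nabla\bp|$, which turns regularity in space into regularity in time. See also \cite{Sc}.
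\item[(iii)] Let $v^t$ be a continuous nondecreasing family of nonnegative solutions of $\Delta v=\ind_{\{v>0\}}$ in a ball of $\R^d$, with $d\le4$. Suppose that, on every compact subset of $\{v^t>0\}$, $v^{t'}-v^t$ is at least a positive multiple of $t'-t$ for $t'>t$. Then $v^t$ has no singular point for almost every $t$, by \cite[Theorem 1.1]{FRS}.
\end{enumerate}

\begin{proposition}[Almost every time is regular]\label{prop:regular}
Property \eqref{as:H} holds if $d=2$, and if $\lambda=0$ and $d\le4$.
\end{proposition}

\begin{proof}
If $\lambda=0$ and $d\le4$, we apply (iii) to $v^t=e^{gt}w(t)$ in countably many balls which cover $\R^d\setminus\overline{\Omega_0}$ and stay away from $\overline{\Omega_0}$. This is possible because $v^{t'}-v^t\ge(t'-t)\bp(t)$. We conclude with (ii).

For $d=2$ we adapt an argument of Monneau \cite{Mo}. Let $\Sigma$ be the set of all singular points of $\Gamma(t)$, $0<t<T$. By Proposition~\ref{prop:nondeg}, $x\in\Gamma(t)$ implies $\tau(x)=t$, so we must show that $\tau(\Sigma)$ is a null set.

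Let $x\in\Sigma$. By (i), there is a unit vector $\mathbf e_x$ such that every $y\notin\Omega(\tau(x))$ satisfies $|(y-x)\cdot\mathbf e_x|=o(|y-x|)$ as $y\to x$. Such a point is within a distance $o(|y-x|)$ of $\Omega(\tau(x))$. By Proposition~\ref{prop:nondeg}, it follows that
\[
|(y-x)\cdot\mathbf e_x|+\tau(y)-\tau(x)=o(|y-x|)\qquad\text{as }y\to x\text{ with }\tau(y)\ge\tau(x).
\]
Given two points of $\Sigma$, we apply this at the one with the smaller value of $\tau$. Sorting the points according to the direction $\mathbf e_x$ and to the scale at which the first term is below $|y-x|/4$, we see that $\Sigma$ is a countable union of sets $\Sigma_i$, each contained in a Lipschitz curve of finite length $\ell_i$. For every $\eta>0$, the set $\Sigma_i$ is an increasing union of subsets on which $\tau$ is locally $\eta$-Lipschitz. Hence $\tau(\Sigma_i)$ has outer measure at most $\eta\ell_i$, and it is a null set.
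\end{proof}
\end{appendices}

\begin{thebibliography}{99}
\small
\bibitem{ABC} N. D. Alikakos, P. W. Bates and X. Chen, \emph{Convergence of the Cahn-Hilliard equation to the Hele-Shaw model}, Arch. Rational Mech. Anal. 128 (1994).
\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991).
\bibitem{Bl} I. Blank, \emph{Sharp results for the regularity and stability of the free boundary in the obstacle problem}, Indiana Univ. Math. J. 50 (2001).
\bibitem{Ca77} L. A. Caffarelli, \emph{The regularity of free boundaries in higher dimensions}, Acta Math. 139 (1977).
\bibitem{Ca98} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. 4 (1998).
\bibitem{CL} A. Chambolle and T. Laux, \emph{Mullins-Sekerka as the Wasserstein flow of the perimeter}, Proc. Amer. Math. Soc. 149 (2021).
\bibitem{Ch} X. Chen, \emph{Global asymptotic limit of solutions of the Cahn-Hilliard equation}, J. Differential Geom. 44 (1996).
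\bibitem{CKM} C. Collins, I. Kim and S. Munoz, \emph{Space-time geometry of Hele-Shaw flow}, arXiv:2608.16509.
\bibitem{DDP} N. David, T. D\k{e}biec and B. Perthame, \emph{Convergence rate for the incompressible limit of nonlinear diffusion-advection equations}, Ann. Inst. H. Poincar\'e C 40 (2023).
\bibitem{EPPS} C. Elbar, B. Perthame, A. Poiatti and J. Skrzeczkowski, \emph{Nonlocal Cahn-Hilliard equation with degenerate mobility: incompressible limit and convergence to stationary states}, arXiv:2305.06239.
\bibitem{EPP} C. Elbar, B. Perthame and A. Poulain, \emph{Degenerate Cahn-Hilliard and incompressible limit of a Keller-Segel model}, arXiv:2112.10394.
\bibitem{EPS} C. Elbar, B. Perthame and J. Skrzeczkowski, \emph{Pressure jump and radial stationary solutions of the degenerate Cahn-Hilliard equation}, arXiv:2206.07451.
\bibitem{EG} C. M. Elliott and H. Garcke, \emph{On the Cahn-Hilliard equation with degenerate mobility}, SIAM J. Math. Anal. 27 (1996).
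\bibitem{EJ} C. M. Elliott and V. Janovsk\'y, \emph{A variational inequality approach to Hele-Shaw flow with a moving boundary}, Proc. Roy. Soc. Edinburgh Sect. A 88 (1981).
\bibitem{FRS} A. Figalli, X. Ros-Oton and J. Serra, \emph{Generic regularity of free boundaries for the obstacle problem}, Publ. Math. IH\'ES 132 (2020).
\bibitem{FGS} M. Focardi, M. S. Gelli and E. Spadaro, \emph{Monotonicity formulas for obstacle problems with Lipschitz coefficients}, Calc. Var. Partial Differential Equations 54 (2015).
\bibitem{GLT} J. Giesselmann, C. Lattanzio and A. E. Tzavaras, \emph{Relative energy for the Korteweg theory and related Hamiltonian flows in gas dynamics}, Arch. Ration. Mech. Anal. 223 (2017).
\bibitem{Gl} K. Glasner, \emph{A diffuse interface approach to Hele-Shaw flow}, Nonlinearity 16 (2003).
\bibitem{JM} J. Jang and A. Mellet, \emph{Cell-cell adhesion and multiphase Hele-Shaw problem as the singular limit of a Keller-Segel system}, arXiv:2606.10205.
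\bibitem{KMW} I. Kim, A. Mellet and Y. Wu, \emph{Density-constrained chemotaxis and Hele-Shaw flow}, Trans. Amer. Math. Soc. 377 (2024).
\bibitem{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa 4 (1977).
\bibitem{KL} M. Kroemer and T. Laux, \emph{The Hele-Shaw flow as the sharp interface limit of the Cahn-Hilliard equation with disparate mobilities}, Comm. Partial Differential Equations 47 (2022).
\bibitem{LV} P.-L. Lions and C. Villani, \emph{R\'egularit\'e optimale de racines carr\'ees}, C. R. Acad. Sci. Paris 321 (1995).
\bibitem{Me} A. Mellet, \emph{Hele-Shaw flow as a singular limit of a Keller-Segel system with nonlinear diffusion}, arXiv:2305.04742.
\bibitem{MPQ} A. Mellet, B. Perthame and F. Quir\'os, \emph{A Hele-Shaw problem for tumor growth}, J. Funct. Anal. 273 (2017).
\bibitem{Mo} R. Monneau, \emph{On the number of singularities for the obstacle problem in two dimensions}, J. Geom. Anal. 13 (2003).
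\bibitem{PQV} B. Perthame, F. Quir\'os and J. L. V\'azquez, \emph{The Hele-Shaw asymptotics for mechanical models of tumor growth}, Arch. Ration. Mech. Anal. 212 (2014).
\bibitem{Ri} S. Richardson, \emph{Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel}, J. Fluid Mech. 56 (1972).
\bibitem{Sc} D. G. Schaeffer, \emph{A stability theorem for the obstacle problem}, Advances in Math. 17 (1975).
\end{thebibliography}

\end{document}
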